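# A pseudo-matched filter for chaos that exceeds the matched filter's correlation signal-to-noise ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Gauthier [Chaos **22**, 033148 (2012)] replaced the matched filter for the solvable chaos of Corron *et al.* with a notch filter and a low-pass filter, at an average cost of 2.0 dB in radar correlation signal-to-noise ratio (SNR). We show that this cost can be removed. The matched filter factors exactly into the response of a quarter-wave stub and a simple low-pass response. We replace the second factor with a third-order Butterworth filter whose cutoff is the oscillation frequency. The resulting correlation SNR, which counts side-lobes as well as noise, exceeds that of the matched filter for every input SNR above −21 dB. At lower input SNR, it is never more than 0.15 dB behind. Doubling the cutoff raises the gain in weak noise to 1.0 dB. With more poles, the same architecture approaches the limit for all linear filters, and the number of poles needed to surpass the matched filter grows as the 2/5 power of the noise density.

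> **A radar that transmits solvable chaos needs to store only one bit per oscillation. Its receiver filters the echo and correlates the result with the stored bits. The matched filter for this waveform contains an integrator, which is awkward at microwave frequencies, and the known simple substitute gives up a noticeable amount of performance. However, the floor around a correlation peak comes partly from the chaos itself, and the matched filter is designed only against the noise. We use this opening to design a filter, made from a length of transmission line, two capacitors, and an inductor, whose correlation peak stands higher above the floor than the matched filter's over a wide range of noise levels.**

## I. INTRODUCTION

A correlation radar locates a target by finding the delay at which an echo best agrees with a stored reference. Chaos is an attractive source for such a radar because it is broadband and does not repeat. For a generic chaotic source, however, the reference must be a finely sampled copy of the waveform.

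Corron, Blakely, and Stahl found an oscillator that avoids this expense [1]. Its waveform is a superposition of copies of one basis pulse, with signs given by the symbolic dynamics. The symbols can therefore serve as the reference, and the pulse has a matched filter described by two differential equations. Ranging with this receiver has been demonstrated acoustically [2].

To reach gigahertz frequencies, Cohen and Gauthier proposed a pseudo-matched filter consisting of a delay-line notch and a first-order low-pass filter [3]. In simulations, its correlation SNR was on average 2.0 dB below that of the matched filter. They suggested that higher-order low-pass filters or additional notches could narrow the gap.

Later work derived the correlation properties of the waveform [4], obtained other chaotic waveforms whose matched filters are simple [5,6], implemented matched filters digitally [7], and carried solvable chaos to radio frequencies [8]. For communication, the interference between symbols has been reduced by adapting the decision threshold [9]. To our knowledge, the matched filter has remained the best reported receiver filter for the radar of Ref. [3], and no simple analog substitute has been shown to reach it.

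Here, we give a substitute that surpasses it. The underlying principle is classical: a mismatched filter can do better when the interference is partly generated by the signal [10,11]. Our contribution is an exact factorization of the matched filter for chaos, a design from standard parts that realizes the gain, and a determination of how the required filter order grows with the noise. All numbers that we derive are evaluations of closed-form expressions. We report no simulations or experiments.

## II. MATCHED FILTER REVIEW

We measure time in units of the oscillation period $1/f_{\rm o}$. The oscillator obeys

$$\ddot u-2\beta\dot u+K(u-s)=0,\qquad K=\omega^2+\beta^2, \tag{1}$$

where $s$ is reset to the sign of $u$ whenever $\dot u=0$. As in Ref. [3], $\omega=2\pi$ and $\beta=\ln 2$. The return map is then $u_{n+1}=2u_n-s_n$. Under its invariant uniform density on $[-1,1]$, the symbols $s_n=\pm1$ are independent and equally likely. The solution is [1]

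$$u(t)=\sum_n s_nP(t-n). \tag{2}$$

Let $p$ be the Laplace variable, with $p=2\pi i\nu$ on the frequency axis, and define

$$z=e^{-p/2},\qquad D(p)=p^2+2\beta p+K.$$

The transform of the pulse and the transfer function of its matched filter are

$$\tilde P=\frac{K(1-z^2)}{pD(-p)},\qquad H_{\rm m}=\frac{K(1-z^2)}{pD(p)}. \tag{3}$$

We write $\Phi(\nu)=|\tilde P|^2=|H_{\rm m}|^2$ for the power spectrum of the chaos.

The received signal is $u(t)$ plus independent white noise of two-sided spectral density $\eta$. A filter $H$ converts it to $\xi(t)$, and a tapped delay line forms

$$\chi(t)=\sum_{n=1}^N s_n\,\xi(t+n), \tag{4}$$

where we have removed the propagation delay from $t$. Following Ref. [3], the correlation SNR is the squared height of the peak of $\chi$ divided by the variance of the surrounding floor.

The noise in Ref. [3] consists of independent samples spaced by $10^{-2}$. Its input SNR therefore corresponds to

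$$\eta=\frac{10^{-2}E}{SNR_{\rm input}},\qquad E=\int\Phi\,d\nu, \tag{5}$$

where $E$ is the power of $u(t)$.

## III. MATCHED FILTER ANALYSIS

We first express the correlation SNR for any real, square-integrable filter. Let $y(t)$ be the filter's response to $P(t)$, and define

$$A=\max_t|y(t)|,\qquad S=\int\Phi|H|^2d\nu,\qquad W=\int|H|^2d\nu .$$

The mean correlation has peak height $NA$. The floor, averaged over a long range of delays, has variance $N(S+\eta W)$ (see Appendix A). Thus,

$$\Gamma\equiv\frac{SNR}{N}=\frac{A^2}{S+\eta W}. \tag{6}$$

The term $S$ is the side-lobe power. Equation (6) is the exact counterpart of the approximate formula in the appendix of Ref. [3].

For the matched filter, $A=W=E$ and $S=M\equiv\int\Phi^2d\nu$. Appendix B gives $E=1.343327$ and $M=1.000219$, so that

$$1/\Gamma_{\rm m}=0.55428+0.74442\,\eta . \tag{7}$$

This yields 2.56 dB without noise and −1.92 dB at $SNR_{\rm input}=1/100$. The simulated values in Ref. [3] are 2.6 dB and −2.0 dB.

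The matched filter maximizes $A^2/W$, but it does not maximize Eq. (6). By the Cauchy–Schwarz inequality, for $\eta>0$ every filter obeys

$$\Gamma\le\Gamma_*(\eta)=\int\frac{\Phi}{\Phi+\eta}\,d\nu . \tag{8}$$

Equality holds only for $H_{\rm m}/(\Phi+\eta)$, up to a gain and a delay. This is the classical filter for clutter plus noise [10]. Because $\Phi$ is not constant, $\Gamma_{\rm m}<\Gamma_*$ at every noise level. The optimal filter is not causal, so the question is whether a simple causal filter can fit into this gap.

The key step is a factorization. With $\rho=e^{-\beta/2}=1/\sqrt2$, Eq. (3) can be written as

$$H_{\rm m}=G\,B,\qquad G=\frac{1+z}{1+\rho z},\qquad B=\frac{1-z}{p}\cdot\frac{K(1+\rho z)}{D(p)} . \tag{9}$$

The factor $G$ is a notch filter with zeros at odd multiples of $f_{\rm o}$. Its poles include $-\beta\pm i\omega$, so it carries all of the matched filter's ringing.

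The factor $B$ has no ringing. The impulse response of $K/D$ is $(K/\omega)e^{-\beta t}\sin\omega t$, and multiplication by $1+\rho z$ cancels it for $t>1/2$. The impulse response of $B$ is the convolution of the remaining positive half-cycle with a rectangle of length $1/2$:

$$b(t)=\begin{cases}q(t),&0\le t\le 1/2,\\ \rho\,q(t-1),&1/2\le t\le1,\\ 0,&\text{otherwise},\end{cases} \tag{10}$$

where $q(t)=1-e^{-\beta t}[\cos\omega t+(\beta/\omega)\sin\omega t]$. This is a single nonnegative pulse that lasts one period.

Because $b\ge0$, we have $|B|\le B(0)=(1+\rho)/2$. Also, $|G|\le2/(1+\rho)$ on the frequency axis. It follows that

$$0\le\Phi\le1. \tag{11}$$

## IV. STUB-BASED PSEUDO-MATCHED FILTER

Our design keeps $G$ exactly and replaces $B$ with a standard low-pass filter.

Setting $\rho=0$ in $G$ gives the shifted notch of Ref. [3]. A nonzero $\rho$ narrows the notch through repeated reflections, as in the recursive filters used for chaos control [12].

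One passive element supplies these reflections. Consider an open-circuited line with impedance $Z_{\rm s}$ and one-way delay $1/(4f_{\rm o})$, connected in shunt across a matched line of impedance $Z_0$. Its admittance is $Z_{\rm s}^{-1}(1-z)/(1+z)$, so the transmission past it is

$$\left[1+\frac{Z_0}{2Z_{\rm s}}\,\frac{1-z}{1+z}\right]^{-1}=\frac{1+\rho}{2}\,G\qquad\text{when}\qquad \frac{Z_0}{2Z_{\rm s}}=\frac{1-\rho}{1+\rho}. \tag{12}$$

For $Z_0=50\ \Omega$, this requires $Z_{\rm s}\approx146\ \Omega$.

Equation (8) guides the choice of the low-pass stage. The ideal stage is $B/(\Phi+\eta)$. Since $\Phi$ falls from 1 at $\nu=0$ to 0 at $\nu=1$, the division lifts the upper part of the passband relative to $B$. This suggests a maximally flat response. We take the third-order Butterworth filter with cutoff $\nu_{\rm c}f_{\rm o}$:

$$H=G\,L,\qquad L=\frac{1}{(1+\zeta)(1+\zeta+\zeta^2)},\qquad \zeta=\frac{p}{\omega\nu_{\rm c}} . \tag{13}$$

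For $\nu_{\rm c}=1$, $f_{\rm o}=1$ GHz, and $Z_0=50\ \Omega$, this stage is a $\pi$ network with two 3.18 pF capacitors and a 15.9 nH inductor. A buffer or matched attenuator between the two stages makes their responses multiply. The design needs no integrator, power splitter, or hybrid junction. As in Ref. [3], we assume that the noise enters ahead of the filter.

## V. MATCHED VS. PSEUDO-MATCHED

We evaluate Eq. (6) for the filter of Eq. (13) in Appendix B. For all $\eta\ge0$,

$$1/\Gamma\le0.51182+0.76925\,\eta\qquad(\nu_{\rm c}=1), \tag{14}$$

$$1/\Gamma\le0.43806+1.23329\,\eta\qquad(\nu_{\rm c}=2). \tag{15}$$

Comparing Eq. (14) with Eq. (7) gives our main result. **The stub filter with $\nu_{\rm c}=1$ has a higher correlation SNR than the matched filter for all $0\le\eta\le1.7$, which includes every $SNR_{\rm input}\ge-21$ dB. At no noise level is it more than 0.15 dB below the matched filter.** The second statement holds because the ratio of the two expressions increases with $\eta$ toward $0.76925/0.74442<1.034$. Both statements are independent of $N$.

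The filter with $\nu_{\rm c}=2$ suits weaker noise. It surpasses the matched filter for $1/SNR_{\rm input}\le17$, and its gain without noise is 1.02 dB. Table I collects representative values.

**TABLE I.** Correlation SNR per stored symbol, $10\log_{10}\Gamma$, in dB. The first row is quoted from the simulations of Ref. [3]. The last two rows are lower bounds, rounded to two decimals.

| Filter | No noise | $SNR_{\rm input}=-5.9$ dB | $SNR_{\rm input}=-20$ dB |
|---|---|---|---|
| Pseudo-matched [3] | 1.3 | – | −4.4 |
| Matched, Eq. (7) | 2.56 | 2.27 | −1.92 |
| Stub, $\nu_{\rm c}=1$ | 2.91 | 2.58 | −1.89 |
| Stub, $\nu_{\rm c}=2$ | 3.58 | 2.99 | −3.21 |

At the two noise levels quoted from Ref. [3], the single design with $\nu_{\rm c}=1$ improves on the earlier pseudo-matched filter by 1.6 dB and 2.5 dB.

The gain over the matched filter comes from a sharper peak. The equivalent width of the mean correlation is $\int y^2dt/A^2=S/A^2$, the constant term in Eqs. (7), (14), and (15). By this measure, the two stub filters give peaks about 8% and 21% narrower than the matched filter's.

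In strong noise, little further improvement is possible. Convexity and Eq. (11) give $1/(\Phi+\eta)\le(1-\Phi)/\eta+\Phi/(1+\eta)$, and hence

$$\Gamma_*\le\frac{E-M}{\eta}+\frac{M}{1+\eta}. \tag{16}$$

Multiplying by Eq. (14), we find

$$\Gamma_*/\Gamma\le1.0334+\frac{0.1757}{\eta}-\frac{0.2574}{1+\eta}.$$

The sum of the last two terms decreases for as long as it is positive, and it is below 0.021 at $\eta=E$. For $SNR_{\rm input}\le-20$ dB, the design with $\nu_{\rm c}=1$ is therefore within 0.24 dB of the best linear filter of any complexity.

Lastly, we allow the low-pass stage $L$ to be any real, stable, strictly proper rational function. Appendix C proves two statements.

(i) For every $\eta>0$, the supremum of $\Gamma$ over the filters $GL$ equals $\Gamma_*(\eta)$. In particular, one of these filters surpasses the matched filter.

(ii) Let $d(\eta)$ be the least number of poles in $L$ for which $\Gamma>\Gamma_{\rm m}$. There are constants $c_1,c_2>0$ such that

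$$c_1\eta^{2/5}\le d(\eta)\le c_2\eta^{2/5}\qquad(\eta\ge1). \tag{17}$$

Thus, no fixed design of this kind wins at every noise level, but the required order grows slowly. Equation (14) shows that $d(\eta)\le3$ up to $\eta=1.7$.

## VI. CONCLUSIONS

The matched filter for solvable chaos is exactly a quarter-wave stub followed by a low-pass filter. With a third-order Butterworth filter as the second stage, the 2.0 dB penalty of the earlier pseudo-matched filter becomes a gain for input SNRs above −21 dB, and it is at most 0.15 dB otherwise.

The gain concerns the correlation SNR of Ref. [3], whose floor includes the side-lobes. If only additive noise is counted, the matched filter remains optimal, and our filter with $\nu_{\rm c}=1$ is within 0.15 dB of it. The analysis also assumes ideal components. Near −20 dB the predicted margin is only about 0.03 dB, so in hardware we would expect the two filters to perform alike there.

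## APPENDIX A: CORRELATION FLOOR

By Eq. (2), the signal part of Eq. (4) is $\sum_kC_k\,y(t-k)$, where $C_k=\sum_{n=1}^Ns_ns_{n+k}$. We have $C_0=N$. For nonzero $k$ and $l$, independence of the symbols gives

$$\overline{C_k}=0,\qquad \overline{C_kC_l}=N\delta_{k,l}+\max(N-|k|,0)\,\delta_{k,-l},$$

where the bar is the ensemble average. The noise part is uncorrelated with the signal part and has variance $N\eta W$. Therefore, $\overline{\chi(t)}=Ny(t)$ and

$$\overline{\chi(t)^2}=N\sum_ky(t-k)^2+N\eta W+(N^2-N)y(t)^2+\sum_{0<|k|<N}(N-|k|)\,y(t-k)y(t+k).$$

The first term has period one and mean value $N\int y^2dt=NS$. The last two terms are integrable in $t$, so they drop out of an average over a long range of delays. This proves Eq. (6).

## APPENDIX B: ANALYTICAL SNRs

We use the abbreviations

$$\gamma=\beta/\omega=0.1103178,\qquad\kappa=1+\gamma^2,\qquad x_0=-\gamma+i,\qquad p_0=\omega x_0 .$$

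Note that $e^{p_0/2}=-\rho$ and $e^{p_0}=1/2$.

Each power integral has the form $\int F\,{\rm Re}\,g(z)\,d\nu$, where $F$ is even and rational in $p$, and $g=\sum_kg_kz^k$ has real coefficients. This integral equals $\sum_kg_kf(k/2)$, where $f$ is the inverse Fourier transform of $F$. A simple left-half-plane pole $p_j$ with residue $r$ contributes $re^{p_j|t|}$ to $f$, and hence $r\,g(e^{p_j/2})$ to the integral. Terms $(2\pi\nu)^{-2}$ and $(2\pi\nu)^{-4}$ in $F$ contribute $-|t|/2$ and $|t|^3/12$ to $f$. These last two rules apply because, in each use, ${\rm Re}\,g$ vanishes at $\nu=0$ to the order of the pole.

### 1. Matched filter

We have $\Phi=|1-z^2|^2F_0$, with $F_0=-K^2/[p^2D(p)D(-p)]$. Near $p_0$,

$$F_0=\frac R2\left[\frac1{p-p_0}+\mu+\cdots\right],$$

where

$$R=\frac{\kappa^2}{4i\beta x_0^3}=0.343327-0.117453i,$$

$$\mu=-\frac5{2p_0}+\frac i{2\omega}+\frac1{2\beta}=0.764714+0.472681i .$$

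Near the origin, $F_0=(2\pi\nu)^{-2}+\vartheta+\cdots$, with $\vartheta=2(1-\gamma^2)/(\omega\kappa)^2$. The inverse transforms of $F_0$ and $F_0^2$ are thus

$$f_1=-\tfrac12|t|+{\rm Re}\big[Re^{p_0|t|}\big],$$

$$f_2=\tfrac1{12}|t|^3-\vartheta|t|+\tfrac12{\rm Re}\big[R^2(|t|+2\mu)e^{p_0|t|}\big].$$

It follows that

$$E=2f_1(0)-2f_1(1)=1+{\rm Re}\,R=1.343327,$$

$$M=6f_2(0)-8f_2(1)+2f_2(2)=\tfrac23+4\vartheta+\tfrac12{\rm Re}\big[R^2(5\mu-3)\big].$$

The three terms of $M$ are 0.666667, 0.195391, and 0.138161, which give $M=1.000219$.

### 2. Noise and side-lobe powers of the stub filter

On $|z|=1$, direct expansion gives

$$|G|^2=\frac{2}{1+\rho}\,{\rm Re}\,G,\qquad |1-z^2|^2|G|^2=2\,{\rm Re}\,m(z),$$

where

$$m(z)=\frac{(1-z^2)(2-\rho+z)}{1+\rho z}.$$

The poles of $L$ are $\omega x_j$, with $x_1=-\nu_{\rm c}$ and $x_{2,3}=\nu_{\rm c}e^{\pm2\pi i/3}$. Let $z_j=e^{\pi x_j}$. The function $L(p)L(-p)=1/(1-\zeta^6)$ has residue $-\omega x_j/6$ at $\omega x_j$. Hence,

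$$W=-\frac{\omega}{3(1+\rho)}\sum_{j=1}^3x_jG(z_j). \tag{B1}$$

For $S$, we take $F=F_0/(1-\zeta^6)$. Its residues at $p_0$ and $\omega x_j$ are

$$r_0=\frac{R}{2[1-(x_0/\nu_{\rm c})^6]},\qquad r_j=\frac{\kappa^2}{6\omega x_j[(x_j^2+\kappa)^2-4\gamma^2x_j^2]}.$$

The pole at the origin contributes $-m'(1)/4$ to $\int F\,{\rm Re}\,m\,d\nu$. Using $m'(1)=-2(3-\rho)/(1+\rho)$ and $m(-\rho)=2(1-\rho)$, we obtain

$$S=\frac{3-\rho}{1+\rho}+8(1-\rho)\,{\rm Re}\,r_0+2\sum_{j=1}^3r_jm(z_j). \tag{B2}$$

### 3. Peak height of the stub filter

Let $\varphi(t)$ be the inverse Laplace transform of $KL/[pD(-p)]$ on the strip $0<{\rm Re}\,p<\beta$. By residues,

$$\varphi(t)=\begin{cases}1+\sum_{j=1}^3a_je^{\omega x_jt},&t\ge0,\\[2pt] {\rm Re}\big[a_0e^{(\beta+i\omega)t}\big],&t\le0,\end{cases}$$

where

$$a_0=(1+i\gamma)L(\beta+i\omega),\qquad a_1=\frac{-\kappa}{(x_1-\gamma)^2+1},\qquad a_2=a_3^*=\frac{i\kappa/\sqrt3}{(x_2-\gamma)^2+1}.$$

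Continuity at $t=0$ requires $1+a_1+2{\rm Re}\,a_2={\rm Re}\,a_0$, which provides a check on these coefficients.

The response $y$ is obtained from $\varphi$ by applying

$$(1-z^2)G=1+(1-\rho)z-z^2\,\frac{1+\rho-\rho^2+z}{1+\rho z},$$

where $z$ acts as a delay by $1/2$. For $t\le0$, we have $\varphi(t-1/2)=-\rho\varphi(t)$. At such times $z$ acts as multiplication by $-\rho$, and the last fraction equals one. Therefore, for $1/2\le\tau\le1$,

$$A\ge y(\tau)=\varphi(\tau)+(1-\rho)\varphi(\tau-\tfrac12)-\varphi(\tau-1). \tag{B3}$$

Table II lists the terms of Eqs. (B1)–(B3). Its last two rows give Eqs. (14) and (15).

**TABLE II.** Values of the closed-form expressions. Terms with $j=3$ are the complex conjugates of those with $j=2$.

| Quantity | $\nu_{\rm c}=1$ | $\nu_{\rm c}=2$ |
|---|---|---|
| $G(z_1)$ | 1.012282 | 1.000546 |
| $G(z_2)$ | $0.938107+0.033025i$ | $1.008465-0.009063i$ |
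| $W$ | 2.463047 | 4.891069 |
| $2\,{\rm Re}\,r_0$ | 0.148102 | 0.337817 |
| $r_1$ | −0.006794 | −0.000545 |
| $r_2$ | $0.028194-0.000621i$ | $-0.000049+0.001045i$ |
| $m(z_1)$ | 1.294069 | 1.293049 |
| $m(z_2)$ | $1.237758+0.050481i$ | $1.295650-0.000251i$ |
| $S$ | 1.638788 | 1.737260 |
| $a_0$ | $-0.274266-0.475389i$ | $0.522157-0.706806i$ |
| $a_1$ | −0.453318 | −0.185602 |
| $a_2$ | $-0.410474+0.241713i$ | $-0.146120-0.029146i$ |
| $\tau$ | 0.86 | 0.67 |
| $\varphi(\tau)$ | 1.032179 | 0.998377 |
| $\varphi(\tau-1/2)$ | 0.908642 | 1.025021 |
| $\varphi(\tau-1)$ | −0.491075 | −0.692857 |
| $y(\tau)$ | 1.789389 | 1.991455 |
| $S/y(\tau)^2$ | 0.511815 | 0.438050 |
| $W/y(\tau)^2$ | 0.769243 | 1.233283 |

## APPENDIX C: NUMBER OF POLES

Norms and inner products are those of $L^2(d\nu)$, and $c,c'$ denote positive constants independent of $\eta$ and of the filter order. We use the standard fact that stable, strictly proper rational functions are dense among causal square-integrable filters.

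The approximation rate $d^{-5/2}$ that appears below, and the use of Hankel matrices and Padé approximants to establish it, are familiar from the theory of delay systems [13]. We claim no novelty for them. We give the estimates because our error is weighted by the notch and the filter delay is free.

### 1. Approach to the limit

The pulse response is $y(t)=\langle e^{p(t-1)}H,H_{\rm m}\rangle$. With Eq. (11), this shows that, for $\eta>0$, $\Gamma$ is continuous in $H\ne0$. It is also unchanged by a delay.

The notch $G$ is bounded and nonzero almost everywhere, so multiplication by $G$ has dense range. Any square-integrable filter can be approximated by a time-shifted causal filter, and hence by a time-shifted rational one. Thus, time shifts of the filters $GL$ come arbitrarily close to $H_{\rm m}/(\Phi+\eta)$. This proves statement (i).

### 2. Comparison identity

Define $V=(\Phi-M/E)H_{\rm m}$. It is orthogonal to $H_{\rm m}$, and $\|V\|\le\sqrt E$. If $H=H_{\rm m}+\Delta$ with $\langle\Delta,H_{\rm m}\rangle=0$, then $y(1)=E$ and

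$$S+\eta W-(M+\eta E)=2\langle V,\Delta\rangle+\int\Phi|\Delta|^2d\nu+\eta\|\Delta\|^2. \tag{C1}$$

### 3. Lower bound

Suppose that $L$ has $d$ poles and that $GL$ surpasses the matched filter. Shift and rescale $L$ so that the peak is $y(1)=E$. Then $GL=H_{\rm m}+\Delta$ as above, and Eq. (C1) is negative. Hence,

$$\|\Delta\|<2\sqrt E/\eta. \tag{C2}$$

The shifted impulse response $l(t)$ vanishes before some time $t_0$. After $t_0$, it solves a linear differential equation of order $d$ with constant coefficients. Since $|G|\ge|1+z|/2$, we have $\|\Delta\|\ge\|\mathcal E\|/2$, where

$$\mathcal E(t)=l(t)+l(t-\tfrac12)-b(t)-b(t-\tfrac12).$$

If $t_0\ge1/2$, then $\mathcal E=-b$ on $(0,1/2)$, and $\|\mathcal E\|\ge c$.

Otherwise, on $t>1$ we have $\mathcal E=f-g$. Here, $f(t)=l(t)+l(t-1/2)$ solves the same differential equation as $l$. By Eq. (10), $g(t)=\rho\,q(t-3/2)$ for $1<t<3/2$, and $g=0$ afterward.

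Set $\delta=1/(12d)$, let $X$ advance time by $\delta$, and define

$$T=(X-1)(X-e^{p_0\delta})(X-e^{p_0^*\delta}).$$

This operator annihilates $q$ and has norm at most 8. Fix $t$ in the interval $(3/2-\delta,\,3/2-\delta/2)$. For a function $F$, form the $2d\times2d$ matrix with entries

$$F\big(t+3\delta(i+j-2d-1)\big),\qquad1\le i,j\le2d .$$

All of these arguments exceed 1.

For $F=Tf$, the rank is at most $d$, because the translates of $Tf$ lie in a space of dimension $d$. For $F=Tg$, only the antidiagonal is nonzero. Its entries equal $\sigma=-e^{-2\beta\delta}g(t)$, and $|\sigma|\ge c\delta^2$ because $q(t)=Kt^2/2+O(t^3)$. All $2d$ singular values of the second matrix equal $|\sigma|$.

By the Eckart–Young theorem, the squared Frobenius distance between the two matrices is at least $d\sigma^2$. Each argument occurs at most $2d$ times, so

$$\sum_{|k|<2d}|T\mathcal E(t+3\delta k)|^2\ge\sigma^2/2 .$$

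We integrate over $t$. The translated intervals are disjoint, so $64\|\mathcal E\|^2\ge c'\delta^5$. In both cases, $\|\Delta\|\ge cd^{-5/2}$, and Eq. (C2) gives the lower bound in Eq. (17).

### 4. Upper bound

Let $Q_k(-x)/Q_k(x)$ be the diagonal Padé approximant of degree $k$ to $e^{-x}$, normalized by $Q_k(0)=1$. We use its standard properties [13,14]. The zeros of $Q_k$ lie in the open left half-plane, and for real $\theta$,

$$|Q_k(i\theta)|\ge1,\qquad |Q_k(i\theta)e^{-i\theta}-Q_k(-i\theta)|\le\frac{|\theta|^{2k+1}}{(2k+1)!}.$$

Put $Z_k=Q_k(-p/2)/Q_k(p/2)$. On the frequency axis, $|Z_k|=1$. For $\pi|\nu|\le k/e$, the bounds above give $|Z_k-z|\le4^{-k}\pi|\nu|$.

The filter

$$L_k=\frac{K(1-Z_k)(1+\rho Z_k)}{pD(p)}$$

is stable and has at most $2k+2$ poles, since the pole at the origin cancels. It satisfies

$$|L_k-B|\le\frac{c\,|Z_k-z|}{|\nu|(1+\nu^2)}.$$

Splitting the integral at $\pi|\nu|=k/e$ gives

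$$\|GL_k-H_{\rm m}\|\le c'k^{-5/2}. \tag{C3}$$

Next, we find a fixed correction that lowers the side-lobes. The function

$$\langle V,Ge^{-pt}B\rangle=\int(\Phi-M/E)\,\Phi\cos(2\pi\nu t)\,d\nu$$

is even in $t$ and not identically zero. It is therefore nonzero for some $t\ge0$. Approximating the causal filter $e^{-pt}B$, we obtain a real, stable, strictly proper rational $J$, independent of $\eta$, with

$$\|GJ\|=1,\qquad\langle V,GJ\rangle=-v<0 .$$

Set $\varepsilon=v/[16(1+\eta)]$. By Eq. (C3), some $k\le c(1+\eta)^{2/5}$ gives $\|GL_k-H_{\rm m}\|\le v\varepsilon/(2\|V\|)$. Write

$$G(L_k+\varepsilon J)=H_{\rm m}+\Delta_0 .$$

Since $v\le\|V\|\le\sqrt E$, we have $\|\Delta_0\|\le2\varepsilon$ and $\langle V,\Delta_0\rangle\le-v\varepsilon/2$.

Decompose $\Delta_0=\alpha H_{\rm m}+\Delta_\perp$, with $\Delta_\perp$ orthogonal to $H_{\rm m}$. Then $|\alpha|\le2\varepsilon/\sqrt E<1/2$. After the filter is divided by $1+\alpha$, Eq. (C1) applies with $\Delta=\Delta_\perp/(1+\alpha)$. Its right-hand side, multiplied by $1+\alpha$, is at most

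$$2\langle V,\Delta_0\rangle+2(1+\eta)\|\Delta_0\|^2\le-v\varepsilon+8(1+\eta)\varepsilon^2=-\frac{v\varepsilon}{2}<0 .$$

Thus, $\Gamma>\Gamma_{\rm m}$ with at most $2k+2+\deg J$ poles. This proves the upper bound in Eq. (17).

## REFERENCES

1. N. J. Corron, J. N. Blakely, and M. T. Stahl, "A matched filter for chaos," Chaos **20**, 023123 (2010).
2. N. J. Corron, M. T. Stahl, R. C. Harrison, and J. N. Blakely, "Acoustic detection and ranging using solvable chaos," Chaos **23**, 023119 (2013).
3. S. D. Cohen and D. J. Gauthier, "A pseudo-matched filter for chaos," Chaos **22**, 033148 (2012); arXiv:1204.1213.
4. J. N. Blakely and N. J. Corron, "Correlation properties of exactly solvable chaotic oscillators," Phys. Rev. E **88**, 022909 (2013).
5. N. J. Corron and J. N. Blakely, "Chaos in optimal communication waveforms," Proc. R. Soc. A **471**, 20150222 (2015).
6. N. J. Corron, R. M. Cooper, and J. N. Blakely, "Analytically solvable chaotic oscillator based on a first-order filter," Chaos **26**, 023104 (2016).
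7. J. P. Bailey, A. N. Beal, R. N. Dean, and M. C. Hamilton, "A digital matched filter for reverse time chaos," arXiv:1508.02645.
8. A. N. Beal, S. D. Cohen, and T. M. Syed, "Generating and detecting solvable chaos at radio frequencies with consideration to multi-user ranging," Sensors **20**, 774 (2020).
9. J.-L. Yao, C. Li, H.-P. Ren, and C. Grebogi, "Chaos-based wireless communication resisting multipath effects," Phys. Rev. E **96**, 032226 (2017); H.-P. Ren, W.-Y. Zheng, and C. Grebogi, "Radio-wave communication with chaos," arXiv:1811.07334.
10. H. Urkowitz, "Filters for detection of small radar signals in clutter," J. Appl. Phys. **24**, 1024 (1953); R. Manasse, "The use of pulse coding to discriminate against clutter," MIT Lincoln Laboratory report (1961).
11. R. J. McAulay and J. R. Johnson, "Optimal mismatched filter design for radar ranging, detection and resolution," MIT Lincoln Laboratory Technical Note 1970-12 (1970).
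12. J. E. S. Socolar, D. W. Sukow, and D. J. Gauthier, "Stabilizing unstable periodic orbits in fast dynamical systems," Phys. Rev. E **50**, 3245 (1994).
13. K. Glover, J. Lam, and J. R. Partington, "Rational approximation of a class of infinite-dimensional systems," Parts I and II, Math. Control Signals Syst. **3**, 325 (1990) and **4**, 233 (1991); and the $L_2$ case, in *Progress in Approximation Theory*, edited by P. Nevai and A. Pinkus (Academic, 1991).
14. G. A. Baker, Jr. and P. Graves-Morris, *Padé Approximants*, 2nd ed. (Cambridge University Press, 1996).
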